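\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}
\title{Necklace States, Exact Plateau Shapes and Dyson Singularity
in Logarithmic Transmission Spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the shape of the plateaus that short necklace states leave in
the $\ln T$ spectra of weakly disordered one-dimensional media. If a long
segment has $\mu$ times the mean $\ln T$ at one frequency, its spectrum
nearby concentrates on one curve, given by a Hankel function of order
$\mu/2$. This curve fixes the width, height and order of the necklace, and
the mean plateau is exactly independent of the length of the surrounding
sample. The density of states under a plateau diverges as a power law, which
becomes a Dyson singularity at full transparency. For transparent samples of
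length $L$ we obtain the joint limit law of the logarithmic detunings of the
resonances from a Brownian excursion. The peak is a single Lorentzian, and a
window $e^{-c\sqrt L}$ holds $O(1)$ resonances, in place of the $\sqrt L$
suggested by the mini-band picture.
\end{abstract}

\maketitle

Anderson localization \cite{Anderson} makes the transmission $T$ of a
one-dimensional random medium exponentially small in its length $L$. The mean
of $\ln T$ is additive \cite{ATAF} and defines the localization length
$\xi=-L/\langle\ln T\rangle$. For weak disorder the whole distribution of $T$
at one frequency has long been known \cite{GV}. It tells us how often a large
fluctuation of $\ln T$ occurs, but not what the spectrum looks like around it.

Two pictures of such fluctuations have been proposed. One is resonant
tunneling through a single localized state \cite{Azbel}. The other is the
necklace state of Pendry \cite{Pendry} and Tartakovskii \emph{et al.}
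\cite{Tart}, a chain of nearly degenerate localized states that spans the
sample. Such chains have been observed \cite{Exp}. Pendry's estimate for the
chains that dominate $\langle T\rangle$ gives of order $\sqrt L$ members and a
mini-band of width $e^{-c\sqrt L}$. Analytical work on resonances \cite{Res}
has concentrated on their mean density, which does not resolve the structure
of these rare samples.

Jiang and Chen \cite{JC} introduced the \emph{short necklace state} (SNS), a
chain that occupies only part of a sample. They found numerically that it
produces a plateau in $\ln T$ whose width and relative height hardly change
with $L$. They explained this with two coupled resonators, and argued that the
plateaus are a main source of the fluctuation of $\ln T$. They later extracted
a typical width and order from simulated correlation functions \cite{CJ}.
These studies do not give the shape of a plateau, the relation between its
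width and height, or the way in which an SNS turns into a long necklace. Can
these be calculated from the wave equation?

In this Letter we calculate them in the weak-disorder limit, with no
adjustable parameter. We prove that a plateau or valley of any depth has a
deterministic shape, which we find in closed form together with the number of
states under it (result I). We show how this shape is inherited by a longer
sample (result II). Finally we resolve the long necklace into its individual
resonances (result III). This confirms Pendry's scale for the width, but the
resonances do not form a mini-band.

Our model is the coupled-mode equation with white noise. It is the standard
limit of a layered medium or chain with weak short-range disorder, near a
generic frequency $\omega_0$ in a band \cite{Limit}. Lengths are in units of
$\xi$, and the detuning is $\lambda=2\xi(\omega-\omega_0)/v_g$, where $v_g$ is
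the group velocity. The transfer matrix starts from the identity and obeys the
Stratonovich equation
\begin{equation}
dM_\lambda=\Big[\frac{i\lambda}{2}\sigma_2\,dx
+\frac{\sigma_3\,dB_1+\sigma_1\,dB_2}{\sqrt2}\Big]\circ M_\lambda ,
\label{model}
\end{equation}
with Pauli matrices $\sigma_j$ and independent standard Brownian motions
$B_1,B_2$. For a solution $\psi$, the combinations $\psi_1\pm i\psi_2$ are the
two running waves. In that basis $M_\lambda$ has rows $(\alpha,\beta)$ and
$(\beta^*,\alpha^*)$, where $f^*(\lambda)=\overline{f(\bar\lambda)}$. The
transmission amplitude is $t=1/\alpha$, and $T=|t|^2$. The poles $\lambda_j$
of $t$ are the resonances. The number of states between $0$ and a real
$\lambda$ is given by the phase,
$\mathcal N(\lambda)=[\arg t(\lambda)-\arg t(0)]/\pi$.

We need two standard facts. First, conjugating the noise by a fixed rotation
preserves its law $P$, leaves $\alpha$ unchanged and multiplies $\beta$ by a
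phase. We call an event \emph{invariant} if this operation does not affect it.
Second, let $e^{\pm r(x)/2}$ be the singular values of $M_0(x)$, so that
$T(0)=\cosh^{-2}(r/2)$. Then $r(x)$ is the radial part of Brownian motion on
the hyperbolic plane, generated by the Laplacian \cite{GV}. Its density is
$2\pi q_x(r)\sinh r$, where, within constant factors \cite{DM},
\begin{equation}
q_x(r)\asymp\frac{1+r}{x\sqrt{1+r+x}}\;e^{-(x+r)^2/4x}.
\label{heat}
\end{equation}

We select an SNS by its transmission and assume nothing about its states. Take
a segment of length $\ell\ge1$, fix $\mu\ge0$ and $w>0$, and consider the event
\begin{equation}
E=\{\mu\ell\le-\ln T(0)\le\mu\ell+w\}.
\end{equation}
A typical segment has $\mu=1$ and a transparent one has $\mu=0$. On $E$ we have
$r=\mu\ell+O(1)$, so Eq.~(\ref{heat}) gives
\begin{equation}
P(E)\ge c\,\ell^{-3/2}e^{-(1-\mu)^2\ell/4}.
\label{PE}
\end{equation}
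Here and below $c,C$ are positive constants that depend only on $\mu$, $w$ and
an arbitrary fixed bound on $|\lambda|$. One might expect $E$ to be realized by
a narrow resonance that happens to lie at $\lambda=0$, with the rest of the
spectrum unchanged. The following result excludes this.

{\itshape (I) Put $z=-i\lambda/2$, $\nu=\mu/2$ and
\begin{equation}
\Omega_\mu(\lambda)=\mu+2z\,\frac{K_{\nu-1}(z)}{K_\nu(z)},
\label{Omega}
\end{equation}
where $K_\nu$ is the modified Bessel function. Let $\lambda\ne0$,
$\im\lambda\ge0$ and $y>0$. Given $E$, the inequality
\begin{equation}
|\ln T(\lambda)+\ell\,\re\Omega_\mu|\le y\sqrt\ell+C\big(1+|\ln|\lambda||\big)
\label{main}
\end{equation}
fails with probability at most $C\ell^{3/2}e^{-cy^2}$. For real $\lambda$ the
same bound holds for $|2\pi\mathcal N(\lambda)+\ell\,\im\Omega_\mu|$.}

Thus at fixed $\lambda>0$ an individual segment has $\ln T=-\ell\Phi_\mu$ and
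$\mathcal N=\ell N_\mu$, up to $O(\sqrt{\ell\ln\ell})$. Since
$\Omega_\mu=-2zK_\nu'/K_\nu$ and $K_\nu(z)\propto H^{(1)}_\nu(\lambda/2)$, the
Wronskian of the Bessel functions gives
\begin{align}
\Phi_\mu(\lambda)&=-\lambda\frac{d}{d\lambda}
\ln\big|H^{(1)}_{\mu/2}(\lambda/2)\big|^2,\label{Phi}\\
N_\mu(\lambda)&=\frac{2}{\pi^2\big|H^{(1)}_{\mu/2}(\lambda/2)\big|^2}.
\label{N}
\end{align}
The profile $\Phi_\mu$ is even in $\lambda$. It starts at $\Phi_\mu(0)=\mu$ and
has wings $\Phi_\mu\simeq1-(1-\mu^2)/\lambda^2$. The function
$x|H_\nu^{(1)}(x)|^2$ increases for $\nu<1/2$ and decreases for $\nu>1/2$
\cite{Watson}. So for $\mu<1$ the whole profile is a plateau above the mean
spectrum, and for $\mu>1$ it is a valley below it. For example,
$\Phi_3=1+8/(4+\lambda^2)$.

The relative height of a plateau is $(1-\mu)\ell$. Its half-width $\Delta$ is
the first positive root of
\begin{equation}
\Phi_\mu(\Delta)=(1+\mu)/2,
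\end{equation}
and its order, the number of states within that width, is
$2\ell N_\mu(\Delta)$. The half-width in frequency, $\Delta v_g/2\xi$, is
therefore independent even of the length of the SNS. Near the center,
\begin{equation}
N_\mu\simeq\frac{2(\lambda/4)^\mu}{\Gamma(\mu/2)^2}\quad(\mu>0),\qquad
N_0\simeq\frac{1}{2\ln^2\lambda}.
\label{small}
\end{equation}
For $\mu<1$ the density of states diverges, so the near degeneracy assumed in
the SNS picture is here derived. At $\mu=0$ the divergence is Dyson's
singularity \cite{Dyson}. Indeed Eq.~(\ref{N}) has, after rescaling the order
and the argument, the form found by Ovchinnikov and Erikhman for a Dirac
equation with random mass \cite{OE}. There it comes from a chiral symmetry.
Our medium has no such symmetry, and the singularity appears at whichever
frequency is selected.

Why does one value of $T$ determine the spectrum around it? The first step of
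the proof replaces the condition $E$ by a drift. Let
$v=M_0(1,0)^{\rm T}=e^{b/2}(\cos\theta,\sin\theta)^{\rm T}$ and
$\psi=M_\lambda(1,-i)^{\rm T}$, and set
\[
F=v_1\psi_1+v_2\psi_2,\qquad D=v_1\psi_2-v_2\psi_1 .
\]
Rotating $(dB_1,dB_2)$ by $2\theta$ gives independent Brownian motions $B,B'$,
and It\^o's formula gives $b=x+\sqrt2B$ and
\begin{align*}
dF&=(2F+izD)\,dx+\sqrt2\,(F\,dB+D\,dB'),\\
dD&=-izF\,dx .
\end{align*}
Put $s=(\mu-1)/2$ and define a probability $Q$ by
$dQ/dP=e^{sb(\ell)-s(s+1)\ell}$. On an invariant event we may replace
$e^{sb}$ by its average over rotations,
\[
\int_0^{2\pi}(\cosh r+\sinh r\cos\phi)^s\frac{d\phi}{2\pi}\ge c\,e^{sr}.
\]
Since $s\mu-s(s+1)=s^2$, an invariant event $\mathcal A$ satisfies
$Q(\mathcal A\cap E)\ge ce^{s^2\ell}P(\mathcal A\cap E)$. The exponential
cancels the one in Eq.~(\ref{PE}), and
\begin{equation}
P(\mathcal A\,|\,E)\le C\ell^{3/2}\,Q(\mathcal A\cap E).
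\label{transfer}
\end{equation}

The current $I=\im(\psi_1\bar\psi_2)$ is unaffected by the noise and obeys
\begin{equation}
dI/dx=|\psi|^2\,\re z,\qquad I(0)=1.
\label{current}
\end{equation}
As $\im(F\bar D)=e^bI>0$, the ratio $u=F/D$ stays in the upper half-plane, with
$u(0)=i$. We also have $4/T=|\psi|^2+2I$ and $2I\le|\psi|^2$, so $T\le1$. By
Girsanov's theorem, under $Q$ the process $\sqrt2B$ acquires the drift $\mu-1$.
Writing $B$ again for the $Q$-Brownian motion, we get $b=\mu x+\sqrt2B$ and
\begin{equation}
du=[(1+\mu)u+iz(1+u^2)]\,dx+\sqrt2\,(u\,dB+dB').
\label{riccati}
\end{equation}
The transmission is recovered from $d\ln D=-izu\,dx$ and
\begin{equation}
a_\lambda\equiv e^{-i\theta}/t(\lambda)=\tfrac12e^{-b/2}D\,(u+i).
\label{a}
\end{equation}

The second step integrates Eq.~(\ref{riccati}) along each sample. Equations
with such a drift occur in random matrix theory \cite{VV}, and their mean
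growth rates belong to the family solved in Refs.~\cite{CLTT} by extending
Halperin's transform method \cite{Halperin}. We use that method too, but
Eq.~(\ref{transfer}) requires control of the fluctuations as well. On
holomorphic functions the generator $\mathcal G$ of Eq.~(\ref{riccati})
satisfies
\[
\mathcal Ge^{iku}=k\big[(k+z)(\partial_k^2-1)+(1+\mu)\partial_k\big]e^{iku}.
\]
Define
\begin{align*}
g(k)&=\frac{(k+z)^\nu K_\nu(k+z)}{z^\nu K_\nu(z)},\\
\chi(u)&=\int_0^\infty g(k)\,(e^{iku}-e^{-k})\,\frac{dk}{k}.
\end{align*}
Bessel's equation reads $(k+z)(g''-g)+(1-\mu)g'=0$. Integration by parts in
$\mathcal G\chi$ therefore leaves only the terms at $k=0$:
\[
\mathcal G\chi=-izu-\mu+zg'(0)=-izu-\tfrac12(\Omega_\mu+\mu).
\]
Hence $\ln D-\chi(u)$ has the constant drift $(\Omega_\mu+\mu)/2$. With
$\chi(i)=0$ and Eq.~(\ref{a}) we obtain the exact identity
\begin{align}
2\ln a_\lambda(x)={}&\Omega_\mu x+2\rho(u)-\sqrt2\,B\nonumber\\
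&-2\sqrt2\int_0^x\chi'(u)(u\,dB+dB'),
\label{identity}
\end{align}
where, by Frullani's integral,
\[
\rho=\chi+\ln\frac{u+i}{2i}
=\int_0^\infty(g-e^{-k})(e^{iku}-e^{-k})\frac{dk}{k}.
\]
In the whole upper half-plane $|\rho|\le C(1+|\ln|z||)$ and
$(1+|u|)|\chi'|\le C$, as shown in note \cite{bounds}. The last two terms of
Eq.~(\ref{identity}) thus form a martingale whose real and imaginary parts
have quadratic variation at most $Cx$. At $x=\ell$ its modulus exceeds
$y\sqrt\ell$ with $Q$-probability at most $4e^{-cy^2}$. Now
$\ln T=-2\,\re\ln a_\lambda$ and $\pi\mathcal N=\im(\ln a_0-\ln a_\lambda)$.
At $\lambda=0$ the factor $D$ is constant, so $|\im\ln a_0|<\pi/2$. The events
in (I) are invariant, and Eq.~(\ref{transfer}) completes the proof.

What remains of the plateau when layers are added? Embed the segment in a
sample of length $L$ whose two outer parts are independent and unconditioned.
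Denote the two transmissions by $T_\ell$ and $T_L$.

{\itshape (II) For every segment, every real $\lambda$ and every $L\ge\ell$,
the average over the outer parts is
\begin{equation}
\langle\ln T_L(\lambda)\rangle_{\rm out}+L=\ln T_\ell(\lambda)+\ell .
\label{inherit}
\end{equation}
Given $E$, at fixed real $\lambda\neq0$ and with probability tending to one as
$\ell\to\infty$, uniformly in $L$,
\begin{equation}
\ln T_L(\lambda)+L=\ell\,[1-\Phi_\mu(\lambda)]+O(\sqrt{L\ln\ell}).
\label{single}
\end{equation}}
So the entire mean plateau is independent of $L$, and it is the leading
feature of a single spectrum as long as $L\ll\ell^2/\ln\ell$.

For the proof we combine (I) with the phase average of Ref.~\cite{ATAF}.
Joining two pieces gives $\alpha=\alpha_1\alpha_2(1+R)$, where
$R=\beta_2\beta_1^*/\alpha_1\alpha_2$ and $|R|<1$. If one piece is
unconditioned, the phase of $R$ is uniform given its modulus and the other
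piece. Then $\ln|1+R|$ has mean zero, and its modulus exceeds $y$ with
probability at most $Ce^{-y}$. For an unconditioned piece of length $x$ we use
Eq.~(\ref{identity}) with $\mu=1$, where $Q=P$, $g=e^{-k}$ and $\rho=0$. It
shows that $\ln T+x$ is a martingale with quadratic variation at most $Cx$.
Attaching the two outer parts in turn gives Eqs.~(\ref{inherit}) and
(\ref{single}).

Next we let the necklace fill the sample, so that $\ell=L$ and $\mu=0$. The
event $E$ is now $T(0)\ge e^{-w}$. By Eq.~(\ref{heat}), for large $w$ these
samples carry all but a small fraction of $\langle T\rangle$, uniformly in $L$.
Result (I) describes them until $|\ln\lambda|$ approaches $\sqrt L$, where the
error overtakes the profile. What lies inside this innermost region?

For a continuous function $f$ on an interval and $h>0$, let
\begin{equation}
S_h(f)=\sup\sum_j\big[f(x_j')-f(x_j)-h\big],
\label{S}
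\end{equation}
over all finite sequences $x_1<x_1'<x_2<x_2'<\cdots$, including the empty one.
This is the upward truncated variation \cite{Loch}. It is convex and piecewise
linear in $h$ with integer slopes, and it vanishes for large $h$. Hence
$S_h=\sum_j(p_j-h)_+$ for unique numbers $p_1\ge p_2\ge\cdots$. If $f$ vanishes
at both ends and is positive in between, the $p_j$ are the topographic
prominences of its peaks, or the branch lengths of the tree that it encodes
\cite{Tree}. In particular $p_1=\max f>p_2$. From now on the $p_j$ refer to
$f=\sqrt2\,\mathbf e$, where $\mathbf e$ is the standard Brownian excursion
on $[0,1]$.

{\itshape (III) Condition on $T(0)\ge e^{-w}$, order the resonances by
increasing modulus, and let $L\to\infty$. Then, jointly in distribution for
any finitely many $j$ and $\tau>0$,
\begin{align}
-\ln|\lambda_j|/\sqrt L&\to p_j,\label{poles}\\
-\ln T(\pm e^{-\tau\sqrt L})/\sqrt L&\to2\sum_j(p_j-\tau)_+ .\label{line}
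\end{align}
In probability, uniformly for real $|\lambda|\le|\lambda_1\lambda_2|^{1/2}$,
\begin{equation}
|1-\lambda/\lambda_1|^2\,T(\lambda)/T(0)\to1 .
\label{lorentz}
\end{equation}
If $1\ll h\ll\sqrt{L/\ln L}$, the number $m(h)$ of resonances with
$|\lambda_j|\le e^{-h}$ satisfies, in probability,
\begin{equation}
m(h)\,h^2/L\to1 .
\label{count}
\end{equation}}

The transparent peak thus has width $e^{-p_1\sqrt L+o(\sqrt L)}$, on Pendry's
scale. But it is one Lorentzian, and the next resonance is farther away by a
factor that is exponentially large in $\sqrt L$. Any window $e^{-c\sqrt L}$
holds $O(1)$ resonances. To collect $\sqrt L$ of them one must widen it to
$\exp(-L^{1/4})$, where by (I) the transmission has already fallen to
$\ln T\simeq-2L^{3/4}$.

The proof starts from a theorem of Bougerol and Jeulin \cite{BJ}. In our
units, conditionally on $r(L)=0$, the path $r(L\,\cdot)/\sqrt L$ converges in
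law to $\sqrt2\,\mathbf e$ in the uniform topology. Note \cite{bridge} extends
this to the condition $E$. Our task is to read the spectrum off this path. A
relation between small eigenvalues and Brownian extrema is known for Sinai's
walk \cite{Sinai}, and the link between $S_h$ and a path reflected between two
walls is also known \cite{Tree}. We now show that the wave equation performs
such a reflection.

Work under $Q$ with $\mu=0$, and take $\lambda=ie^{-h}$ with $h=\tau\sqrt L$,
so that $z=e^{-h}/2$. Set
\[
U=\ln|D|,\qquad Y=\ln|u+i|\ge0,\qquad A=U+Y-b .
\]
Then $Y=b+A-U$, and $U$ increases from zero, since $dU=z\,\im u\,dx$. With
$\zeta=1/(u+i)$, It\^o's formula gives
\begin{equation}
dA=(z-\im\zeta)\,dx+\sqrt2\,\re[\zeta\,(dB'-i\,dB)] .
\label{dA}
\end{equation}
Here $|\zeta|=e^{-Y}\le1$ and $-\im\zeta\ge|\zeta|^2$, so $e^{-A}$ is a
supermartingale. Let $\kappa=\ln^2L$. Outside a set of $Q$-probability
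$O(Le^{-\kappa})$, three properties hold on $[0,L]$.

(a) $A$ and $b$ change by at most $\kappa$ over any distance up to one. This
follows from their bounded drifts and noise coefficients.

(b) $A(x')\ge A(x)-2\kappa$ for all $x<x'$. This follows from (a) and the
maximal inequality for $e^{-A}$, started at each integer.

(c) $A$ changes by at most $1$ over any interval on which $Y\ge\kappa$. On that
set the total drift is at most $L(z+e^{-\kappa})$ and the total quadratic
variation at most $2Le^{-2\kappa}$, so Doob's inequality applies.

We also need an upper wall for $Y$. From $e^bI\le|FD|$ we get
$|u|\le|\psi|^2/I$. Moreover $2|a_\lambda|^2\le|\psi|^2\le4|a_\lambda|^2$ and
$\ln|2a_\lambda|=A+b/2$. By (a), $\ln|\psi|^2$ changes by at most $4\kappa$
over a unit distance. Equation~(\ref{current}) then gives
$|u|\le e^{4\kappa}/z$, so $Y\le h+5\kappa$.

This bound and (b) show that, for any $x<x'$,
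\[
U(x')-U(x)\ge b(x')-b(x)-h-7\kappa .
\]
Since $U$ increases, $U(L)\ge S_{h+7\kappa}(b)$. For the converse, consider the
finitely many intervals of the set $\{Y>\kappa\}$ in which $Y$ reaches
$h-\kappa$. Let $x_j$ be the left end of such an interval, and $x_j'$ its last
point with $Y\ge h-\kappa$. By (c),
\[
U(x_j')-U(x_j)\le b(x_j')-b(x_j)-h+2\kappa+1 .
\]
Outside the intervals $[x_j,x_j']$ we have $dU/dx\le ze^Y\le e^{-\kappa}$.
Therefore $U(L)\le S_{h-3\kappa}(b)+1$. Applying (c) after the last point with
$Y\le\kappa$ also gives $Y(L)\le\kappa+1+b(L)-\min b$.

Equation~(\ref{dA}) and property (b) hold at $\lambda=0$ as well. There
$A=\ln[2\cosh(r/2)]-b/2\ge(r-b)/2\ge0$. On $E$ we have
$|b(L)|\le r(L)\le C$, so this $A$ is bounded at $x=L$, and (b) gives
$0\le r-b\le5\kappa$ throughout the sample. We can thus replace $b$ by $r$, and
$Y(L)=O(\kappa)$. By Eq.~(\ref{a}), the function
$G(h)=\ln|t(0)/t(ie^{-h})|$ equals $U(L)+Y(L)+O(1)$. Hence
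\begin{equation}
S_{h+C\kappa}(r)-C\kappa\le G(h)\le S_{h-C\kappa}(r)+C\kappa .
\label{sandwich}
\end{equation}
This statement is invariant, so by Eq.~(\ref{transfer}) it holds with
conditional probability tending to one. Changing $f$ uniformly by $\epsilon$
changes $S_h(f)$ by no more than a shift of $h$ by $2\epsilon$ does. It
follows that
\begin{equation}
G(\tau\sqrt L)/\sqrt L\to\sum_j(p_j-\tau)_+
\label{Glimit}
\end{equation}
in law, jointly for rational $\tau>0$. By Skorokhod's representation we may
take the convergence to be almost sure.

It remains to pass from $G$ to the poles and to real frequencies. The
factorization in note \cite{HB} reads
\begin{equation}
\frac{t(0)}{t(\lambda)}=e^{(c_1-ic_2)\lambda}
\prod_j\Big(1-\frac{\lambda}{\lambda_j}\Big)e^{\lambda\,\re(1/\lambda_j)},
\label{product}
\end{equation}
with $c_1$ real, $c_2\ge0$ and $\im\lambda_j<0$. Put $y_j=e^{-h}/|\lambda_j|$
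and $\gamma_j=-\im\lambda_j/|\lambda_j|$. Then
\[
n(h)\equiv-G'(h)=c_2e^{-h}
+\sum_j\frac{\gamma_jy_j+y_j^2}{1+2\gamma_jy_j+y_j^2}.
\]
Each term of the sum increases with $y_j$, so $G$ is convex. A term is at most
$1$, and for $y_j\ge1$ it is at least $1-1/y_j$. For $y_j\le1$ its denominator
lies between $1$ and $4$. Consequently, for $d>0$,
\begin{align}
(1-e^{-d})\,m(h+d)&\le n(h),\nonumber\\
n(h)&\le m(h-d)+4e^{-d}n(h-d).
\label{mn}
\end{align}
Convexity allows us to differentiate Eq.~(\ref{Glimit}) at any $\tau$ other
than the $p_j$. This gives $n(\tau\sqrt L)\to\#\{j:p_j>\tau\}$.
Equation~(\ref{mn}) with $d=\epsilon\sqrt L$ gives the same limit for $m$,
which is Eq.~(\ref{poles}). For $1\ll h\ll\sqrt{L/\ln L}$ we use (I) instead.
Since $\Omega_0(ie^{-h})=2/[h+O(1)]$, it gives $G(h)h/L\to1$. Convexity gives
$n(h)h^2/L\to1$, and Eq.~(\ref{mn}) with $d=\epsilon h$ proves
Eq.~(\ref{count}).

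For real frequencies take $\eta=e^{-\tau'\sqrt L}$ with any $\tau'>0$. The
poles with $|\lambda_j|>\eta$ satisfy
$\sum\eta^2/|\lambda_j|^2\le4n(\tau'\sqrt L)=O(1)$. So for
$|\lambda|\le\eta/2$, Eq.~(\ref{product}) becomes
\[
\frac12\ln\frac{T(0)}{T(\lambda)}
=\sum_{|\lambda_j|\le\eta}\ln\Big|1-\frac{\lambda}{\lambda_j}\Big|
+c'\lambda+O\Big(\frac{\lambda^2}{\eta^2}\Big)
\]
with a real number $c'$. The left side is at least $-w/2$, and the sum is at
most $O(\sqrt L)$. Taking $\lambda=\pm\eta/2$ shows that
$|c'|\eta=O(\sqrt L)$. The last two terms therefore tend to zero for
$|\lambda|\le e^{-\tau\sqrt L}$ with $\tau>\tau'$. A fixed $\tau$ is almost
surely none of the $p_j$, which are differences of Brownian extrema and have
no atoms. Equation~(\ref{line}) now follows from Eq.~(\ref{poles}). The choice
$p_2<\tau'<\tau<(p_1+p_2)/2$ leaves a single term in the sum and gives
Eq.~(\ref{lorentz}). This completes the proof of (III).

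Finally we return to the localization length. Jiang and Chen \cite{JC} noticed
that the logarithm of the field decays in sections of different slope. They
associated gentle slopes with SNSs and steep ones with a shortage of states.
Equation~(\ref{small}) makes both observations one law: \emph{the slope of a
long section, in units of the mean slope, equals the exponent with which its
number of states grows with the detuning.} At detuning $\lambda$ the same
section has decay length $\xi/\Phi_\mu(\lambda)$. For a transparent section
this diverges as $(\xi/2)\ln(1/|\lambda|)$.

In summary, we have obtained the shape, width, height and order of the
plateaus in $\ln T$ spectra, from deep valleys up to full transparency, and
have shown that longer samples inherit them. At full transparency the necklace
is a hierarchy of widely separated resonances governed by a Brownian
excursion. All statements concern Eq.~(\ref{model}), in which the
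weak-disorder limit is taken first. Apart from Eq.~(\ref{inherit}), they are
informative for segments many localization lengths long. We have not treated
strong disorder or several channels.

\begin{thebibliography}{99}
\bibitem{bounds} For $\re z\ge0$, $K_\nu(z)$ has no zeros \cite{Watson} and
$|k+z|\ge\max(k,|z|)$. The numerator of $g$ and its derivative
$-(k+z)^\nu K_{\nu-1}(k+z)$ decay exponentially for $k\ge1$. Let $k\le1$. If
$\mu>0$, they are $O(1)$ and $O(1+|k+z|^{\mu-1})$, and the denominator is
bounded away from zero. If $\mu=0$, they are $O(1+|\ln|k+z||)$ and
$O(1/|k+z|)$, and $|K_0(z)|\ge c(1+|\ln|z||)$. In both cases
$\int(|g|+|g'|)\,dk\le C$ and $|g'|\le C/|z|$. Thus
$|g-e^{-k}|\le C\min(1,k/|z|)$, which together with the exponential decay
bounds $\rho$. The bound on $\chi'$ follows from $\chi'=i\int ge^{iku}dk$ and
$u\chi'=-1-\int g'e^{iku}dk$.
\bibitem{bridge} Let $P_\varrho$ be the law of $r$ on $[0,L]$ given
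$r(L)=\varrho$. Read backward, $P_\varrho$ and $P_0$ describe the same
one-dimensional diffusion started from $\varrho$ and from $0$. Merging the two
paths when they meet shows that $P_\varrho(Z)\ge P_0(Z)$ for the mean of any
bounded, continuous, increasing functional $Z$ of the rescaled path. A path
conditioned on $r(L+1)=0$ and cut at $L$ has law
$\int P_\varrho\,\pi(d\varrho)$, where
$\pi(d\varrho)=q_1(\varrho)P(r(L)\in d\varrho)/q_{L+1}(0)$. By Ref.~\cite{BJ},
this law and $P_0$ have the same limit, so
$\int[P_\varrho(Z)-P_0(Z)]\,d\pi\to0$. Given $E$, the law of $r(L)$ is at most
$C\pi$ by Eq.~(\ref{heat}). This gives tightness. Since the integrand is
nonnegative, it also gives the same limit for the mean of $Z$ given $E$. Such
functionals determine the finite-dimensional distributions.
\end{thebibliography}

\end{document}
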